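\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HU}{\mathbb{H}_U}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\av}{{\bm\alpha}}
\newcommand{\rval}{\tilde{\Phi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[From Pisot numerations to tori]{From Pisot numerations to tori\\
  by dividing power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Carton, Sudbery and Yassawi attach a topological group~$\Z_U$ to each
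  Pisot numeration~$U$ that preserves zeros. For standard initial
  conditions, they show that this group maps onto a torus, and that the map
  is an isomorphism when the Pisot number is a unit. We give a short,
  self-contained proof of their theorem. Digit sequences are read as power
  series, and carrying as adding a multiple of the minimal polynomial.
  Surjectivity then comes from rounding, and injectivity from division by
  this polynomial.
\end{abstract}

\maketitle

\section{Introduction}

An integer is $p$-adically small when its base-$p$ expansion ends with many
zeros. One can measure smallness in the same way with the Fibonacci numbers
in place of the powers of~$p$, or with any Pisot numeration~$U$. This notion
is compatible with addition if carries can destroy only a bounded number of
final zeros, in which case $U$ is said to \emph{preserve zeros}. Under this
condition, Carton, Sudbery and Yassawi~\cite{CSY} construct a topological
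group~$\Z_U$ of \emph{$U$-adic integers}. It is the quotient of the
group~$\GG$ of bounded integer sequences by a subgroup~$\HU$ of expansions
of zero. Their main result is the following.

\begin{theorem}[Carton--Sudbery--Yassawi]\label{thm:main}
  Let $\beta$ be a Pisot number of degree~$d$, and suppose that the standard
  numeration~$U$ associated to~$\beta$ preserves zeros. Then there is a
  continuous surjective homomorphism $\Phi\colon\Z_U\to\T^{d-1}$. When
  $\beta$ is unimodular, $\Phi$ is an isomorphism of topological groups.
\end{theorem}

The proof in~\cite{CSY} works with normalised sequences. Using the R\'enyi
expansion of~$1$, it shows that every class of~$\Z_U$ contains such a
sequence. This makes $\Z_U$ compact, and surjectivity follows with
Kronecker's theorem. For injectivity, it derives Condition~F of Frougny and
Solomyak~\cite{FS} from the preservation of zeros by means of an automaton,
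compares $U$-expansions with $\beta$-expansions, and applies a lower bound
of Akiyama~\cite{Akiyama} to keep the images of nonzero normalised
sequences off a lattice.

In this article we prove the theorem, for the same topology and the same
map~$\Phi$, without any of these steps. The observation is that zero
preservation applies to all finite sequences with bounded digits, so there
is no need to choose normalised representatives. We read a sequence~$g$ as a
power series, let $P$ be the minimal polynomial of~$\beta$, and consider the
equation
\begin{equation}\label{eq:carry}
  X^{d-1}g=r+Pq,\qquad \deg r\le d-2,
\end{equation}
with integer coefficients. Here $q$ records the carries, and $r$ the digits
pushed beyond the radix point. A finite sequence~$g$ has value~$0$ exactly
when \eqref{eq:carry} holds with $q$ finite. If $\beta$ is unimodular and
$g$ is mapped to~$0$ in the torus, then dividing by~$P$ shows that
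\eqref{eq:carry} holds with $q$ bounded, and truncating~$q$ shows that
$g\in\HU$. For surjectivity we allow real carries, and use them to round
real digits to integers.

The objects $\Z_U$ and $\Phi$ are those of~\cite{CSY}, and the evaluation of
digit sequences at the conjugates of~$\beta$ goes back to
Rauzy~\cite{Rauzy}. Our verification that $\Phi$ is well defined
(Lemma~\ref{lem:finite} and Proposition~\ref{pro:defined}) is a condensed
form of the one in \cite[Section~4]{CSY}. For the Zeckendorf numeration, the
group had been constructed earlier by Rittaud and Vivier~\cite{RV}.

The method closest to ours is the homoclinic coding of hyperbolic toral
automorphisms, initiated by Vershik~\cite{Vershik} and developed by
Einsiedler and Schmidt~\cite{ES}. There the bounded two-sided integer
sequences are mapped onto a compact group, and the kernel consists of the
products of a fixed polynomial with such sequences; see
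\cite[Theorem~4.1]{Schmidt}. Our rounding and division steps are one-sided
versions of that argument, and our contribution is to use them to
identify~$\HU$. Carries also appear as multiples of a polynomial in the
construction of the real numbers by Faltin, Metropolis, Ross and
Rota~\cite{FMRR}, and the boundedness of carries underlies the automata that
describe boundaries of Rauzy fractals, as in~\cite{DM}.

Group rotations also model numerations for which Condition~F fails. Iac\`o,
Steiner and Tichy~\cite{IST} obtain measurable conjugacies for odometers,
and Chang and Verwee~\cite{CV} have recently built a toral model for
expansions that need not be greedy. These results rest on theorems of Barge
on pure discrete spectrum, and concern objects other than~$\Z_U$.

In Section~\ref{sec:prelim} we fix notation and treat finite sequences. In
Section~\ref{sec:adic} we recall the definition of~$\Z_U$. In
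Section~\ref{sec:torus} we prove Theorem~\ref{thm:main}. No result from the
works cited above is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify a sequence $g=(g_n)_{n\ge0}$ of complex numbers with the power
series $\sum_n g_nX^n$, so that finite sequences are polynomials. We write
$g_{[0:n)}=\sum_{i<n}g_iX^i$ and $\ord(g)=\inf\{n:g_n\ne0\}$, with
$\ord(0)=\infty$. The norms $\|g\|_\infty=\sup_n|g_n|$ and
$\|g\|_1=\sum_n|g_n|$ satisfy $\|fg\|_\infty\le\|f\|_1\|g\|_\infty$. We call
$g$ \emph{bounded} if $\|g\|_\infty<\infty$. A bounded series converges
absolutely in the open unit disk.

\subsection{Standard Pisot numerations}

Let $\beta>1$ be a Pisot number, with minimal polynomial
\[
  P=X^d-a_{d-1}X^{d-1}-\cdots-a_0\in\Z[X].
\]
It is \emph{unimodular} if $a_0=\pm1$. If $d=1$, then the torus is a point
and $\beta$ is not unimodular, so Theorem~\ref{thm:main} is trivial. From
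now on $d\ge2$. The other roots $\alpha_1,\dots,\alpha_{d-1}$ of~$P$ are
distinct and nonzero, and $\gamma=\max_i|\alpha_i|$ is less than~$1$.

The \emph{standard numeration} $U=(u_n)_{n\ge0}$ is given by
\[
  u_{1-d}=\cdots=u_{-1}=0,\quad u_0=1,\quad
  u_n=a_{d-1}u_{n-1}+\cdots+a_0u_{n-d}\quad(n\ge1).
\]
As in~\cite{CSY}, calling $U$ a numeration includes the requirement that
$u_n\ge1$ for all $n\ge0$. The \emph{value} of $w\in\Z[X]$ is
$[w]_U=\sum_n w_nu_n$.

Solving the recurrence gives $u_n=\lambda\beta^n+O(\gamma^n)$, where
$\lambda>0$ because $u_n\ge1$. So $u_n\to\infty$, and the ratios
$u_{n+1}/u_n$ are bounded by an integer~$b$. The greedy algorithm therefore
writes each integer $N\ge0$ as the value of a finite sequence~$(N)_U$ with
digits in $\{0,\dots,b\}$, its \emph{normalised expansion}. For $N<0$ we set
$(N)_U=-(-N)_U$.

The next lemma describes the finite expansions of zero. It is where the
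initial conditions matter. Let $R$ be the space of real polynomials of
degree at most $d-2$, and let $R_\Z=R\cap\Z[X]$.

\begin{lemma}\label{lem:finite}
  Let $w\in\Z[X]$. Then $[w]_U=0$ if and only if $X^{d-1}w=r+Pq$ for some
  $r\in R_\Z$ and $q\in\Z[X]$.
\end{lemma}

\begin{proof}
  As $P$ is monic, we can divide by~$P$ with remainder in~$\Z[X]$. For
  $n\ge1-d$, let $v_n$ be the coefficient of~$X^{d-1}$ in the remainder
  of~$X^{n+d-1}$. The sequence $(v_n)$ has the same initial conditions
  as~$(u_n)$. It obeys the same recurrence, since $X^{n-1}P$ has
  remainder~$0$ for $n\ge1$. Thus $v_n=u_n$. By linearity, $[w]_U$ is the
  coefficient of~$X^{d-1}$ in the remainder of $X^{d-1}w$, so it vanishes
  exactly when this remainder lies in~$R_\Z$.
\end{proof}

\section{The group $\Z_U$ and its topology}\label{sec:adic}

The definitions in this section come from~\cite{CSY}. For $w\in\Z[X]$ with
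value~$N$, put $\nu_U(w)=\ord((N)_U)$. This depends only on the value
of~$w$.

\begin{definition}\label{def:zeros}
  The numeration~$U$ \emph{preserves zeros} if for every $c$ there is a
  constant~$K_c$ such that $\nu_U(w)\ge\ord(w)-K_c$ for all $w\in\Z[X]$ with
  $\|w\|_\infty\le c$.
\end{definition}

We assume from now on that $U$ preserves zeros. Let $\GG$ be the additive
group of bounded series in $\Z[[X]]$, and let
\[
  \HU=\{g\in\GG:\nu_U(g_{[0:n)})\to\infty\text{ as }n\to\infty\}.
\]
Applying Definition~\ref{def:zeros} to the difference of two normalised
expansions gives $\nu_U(w-w')\ge\min(\nu_U(w),\nu_U(w'))-K_{2b}$, so $\HU$
is a subgroup of~$\GG$. We give $\GG$ the distance $\|g-g'\|_U$, where
\begin{equation}\label{eq:norm}
  \|g\|_U:=\sum_{n\ge0}|g_n|\gamma^n
  \le\frac{\|g\|_\infty\,\gamma^{\ord(g)}}{1-\gamma}.
\end{equation}

\begin{definition}
  The group of \emph{$U$-adic integers} is $\Z_U=\GG/\HU$, with the quotient
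  topology.
\end{definition}

\section{From power series to a torus}\label{sec:torus}

Suppose that $\alpha_1,\dots,\alpha_{d-1}$ consist of $k$ pairs of non-real
conjugates and $\ell$ real numbers. In the real algebra
$E=\CC^k\times\R^\ell$, of dimension $d-1$, let $\av$ be the vector that
lists one root from each pair and then the $\ell$ real ones. Its coordinates
are nonzero, so multiplication by~$\av$ is a linear automorphism of~$E$.

A bounded real series~$f$ satisfies $f(\av)=0$ if and only if it vanishes at
all of $\alpha_1,\dots,\alpha_{d-1}$. No nonzero element of~$R$ has that
many roots, so $r\mapsto r(\av)$ is a linear isomorphism from $R$ to~$E$.
Hence
\[
  \LL=\{r(\av):r\in R_\Z\}
\]
is a lattice, and $E/\LL$ is the torus~$\T^{d-1}$. Define the homomorphism
\[
  \rval\colon\GG\to E,\qquad \rval(g)=\av^{d-1}g(\av).
\]
It is continuous, since each coordinate of $\rval(g)$ has modulus at
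most~$\|g\|_U$.

\begin{proposition}\label{pro:defined}
  If $g\in\HU$, then $\rval(g)\in\LL$.
\end{proposition}

\begin{proof}
  Let $w^{(n)}$ be the normalised expansion of the value of~$g_{[0:n)}$.
  Then $g_{[0:n)}-w^{(n)}$ has value~$0$. Evaluating the identity of
  Lemma~\ref{lem:finite} at~$\av$ gives $\rval(g_{[0:n)}-w^{(n)})\in\LL$.
  Now $\|w^{(n)}\|_\infty\le b$ and $\ord(w^{(n)})\to\infty$, so
  $w^{(n)}\to0$ by~\eqref{eq:norm}. Also $g_{[0:n)}\to g$. As $\LL$ is
  closed, $\rval(g)\in\LL$.
\end{proof}

\subsection{What rounding yields}

The following proposition gives both the surjectivity of~$\Phi$ and, in the
unimodular case, the continuity of its inverse.

\begin{proposition}\label{pro:open}
  The map $\rval\colon\GG\to E$ is surjective and open.
\end{proposition}

\begin{proof}
  Let $r\in R$. For a real series~$q$, the coefficient of~$X^n$ in $r+Pq$ is
  $-a_0q_n$ plus a number that depends only on $r$ and
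  $q_0,\dots,q_{n-1}$. Since $|a_0|\ge1$, we can choose
  $q_0,q_1,\ldots\in[0,1)$ in turn to make each of these coefficients an
  integer. Then $g=r+Pq$ satisfies
  \[
    g\in\GG,\qquad \|g\|_\infty\le\|r\|_\infty+\|P\|_1,\qquad
    \rval(g)=\av^{d-1}r(\av).
  \]
  Every point of~$E$ has the form $\av^{d-1}r(\av)$, so $\rval$ is
  surjective.

  The set $V=\{\av^{d-1}r(\av):r\in R,\ \|r\|_\infty<1\}$ is a
  neighbourhood of~$0$ in~$E$, and so is $\av^mV$ for each $m\ge0$. By the
  above, every point of $\av^mV$ equals $\rval(X^mg)$ for some $g\in\GG$
  with $\|g\|_\infty\le1+\|P\|_1$. By~\eqref{eq:norm},
  $\|X^mg\|_U\le(1+\|P\|_1)\gamma^m/(1-\gamma)$. Thus the image of any ball
  around~$0$ contains $\av^mV$ for large~$m$. Being a homomorphism, $\rval$
  is therefore open.
\end{proof}

\subsection{What division yields}

Since $P(0)\ne0$, any power series can be divided by~$P$. The next lemma
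says when a bounded series stays bounded.

\begin{lemma}\label{lem:division}
  If $f$ is a bounded real series with $f(\av)=0$, then $f/P$ is bounded.
\end{lemma}

\begin{proof}
  Suppose that a bounded complex series~$f$ vanishes at a point~$z$ with
  $|z|<1$. The numbers $h_n=\sum_{j\ge0}f_{n+1+j}z^j$ are bounded by
  $\|f\|_\infty/(1-|z|)$, and comparing coefficients gives
  $(X-z)h=f-f(z)=f$. So $f/(X-z)$ is bounded, and it still vanishes at the
  other zeros of~$f$ in the unit disk. We apply this to
  $z=\alpha_1,\dots,\alpha_{d-1}$ in turn. It remains to multiply by
  $1/(X-\beta)=-\sum_n\beta^{-n-1}X^n$, which preserves boundedness because
  its coefficients are absolutely summable.
\end{proof}

We can now prove the converse of Proposition~\ref{pro:defined}.

\begin{proposition}\label{pro:kernel}
  Let $\beta$ be unimodular. If $g\in\GG$ and $\rval(g)\in\LL$, then
  $g\in\HU$.
\end{proposition}

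\begin{proof}
  Write $\rval(g)=r(\av)$ with $r\in R_\Z$, and define the series~$q$ by
  \[
    X^{d-1}g=r+Pq.
  \]
  By Lemma~\ref{lem:division}, $q$ is bounded. Its coefficients are
  integers, because $P(0)=\pm1$ makes $P$ invertible in~$\Z[[X]]$. Put
  $c=\|r\|_\infty+\|P\|_1\|q\|_\infty$.

  Fix $n\ge0$. The polynomial $r+Pq_{[0:n+d-1)}$ agrees with $X^{d-1}g$ in
  all degrees below $n+d-1$. It therefore equals $X^{d-1}w$ for some
  $w\in\Z[X]$ with $w_{[0:n)}=g_{[0:n)}$ and $\|w\|_\infty\le c$. By
  Lemma~\ref{lem:finite}, $[w]_U=0$. Hence $g_{[0:n)}-w$ has the same value
  as~$g_{[0:n)}$, has order at least~$n$, and has digits bounded by~$c$.
  Since $U$ preserves zeros,
  \[
    \nu_U(g_{[0:n)})=\nu_U(g_{[0:n)}-w)\ge n-K_c.
  \]
  As $c$ does not depend on~$n$, we conclude that $g\in\HU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The projection $E\to E/\LL$ is continuous, open and surjective. By
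  Proposition~\ref{pro:open}, so is its composition with~$\rval$. By
  Proposition~\ref{pro:defined}, this composition induces a homomorphism
  \[
    \Phi\colon\Z_U\to E/\LL\cong\T^{d-1},\qquad \Phi(g+\HU)=\rval(g)+\LL.
  \]
  It has the same three properties, as $\Z_U$ carries the quotient topology.
  If $\beta$ is unimodular, then $\Phi$ is also injective by
  Proposition~\ref{pro:kernel}, and so it is a homeomorphism.
\end{proof}

We end with an illustration of Proposition~\ref{pro:kernel} and a comment on
its hypothesis.

\begin{example}[The Fibonacci numeration]
  Let $P=X^2-X-1$ and $g=1+X^2+X^4+\cdots$, the digit sequence
  $\cdots010101$. Then $Xg=-1-Pg$, so that $r=-1$ and $q=-g$. For $n=2j+1$
  the proof above gives $g_{[0:n)}-w=X^{2j+1}$. Taking values, we recover
  the identity $u_0+u_2+\cdots+u_{2j}=u_{2j+1}$.
\end{example}

\begin{remark*}
  If $\beta$ is not unimodular, then $\Phi$ is never injective. Indeed,
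  setting $X=0$ in Lemma~\ref{lem:finite} gives $r(0)=a_0q(0)$. The proof of
  Proposition~\ref{pro:defined} thus places $\rval(\HU)$ in the sublattice
  $\{r(\av):r\in R_\Z,\ a_0\mid r(0)\}$, which has index $|a_0|\ge2$
  in~$\LL$. Since $\rval$ is surjective, some $g\notin\HU$ is mapped
  into~$\LL$.
\end{remark*}

\begin{thebibliography}{FMRR75}

\bibitem[Aki99]{Akiyama}
S.~Akiyama, \emph{Self affine tiling and Pisot numeration system}, Number
theory and its applications (Kyoto, 1997), Kluwer, 1999, pp.~7--17.

\bibitem[CSY26]{CSY}
O.~Carton, J.~Sudbery, and R.~Yassawi, \emph{From some Pisot numerations to
topological groups}, arXiv:2606.30496, 2026.

\bibitem[CV26]{CV}
S.~Chang and J.~Verwee, \emph{Terminal blocks of primes in Pisot numeration
systems}, arXiv:2610.10026, 2026.

\bibitem[DM08]{DM}
F.~Durand and A.~Messaoudi, \emph{Boundary of the Rauzy fractal sets in
$\R\times\CC$ generated by $P(x)=x^4-x^3-x^2-x-1$}, arXiv:0807.3321, 2008.

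\bibitem[ES97]{ES}
M.~Einsiedler and K.~Schmidt, \emph{Markov partitions and homoclinic points
of algebraic $\Z^d$-actions}, Trudy Mat. Inst. Steklova \textbf{216} (1997),
265--284.

\bibitem[FMRR75]{FMRR}
F.~Faltin, N.~Metropolis, B.~Ross, and G.-C. Rota, \emph{The real numbers as
a wreath product}, Advances in Math. \textbf{16} (1975), 278--304.

\bibitem[FS92]{FS}
C.~Frougny and B.~Solomyak, \emph{Finite beta-expansions}, Ergodic Theory
Dynam. Systems \textbf{12} (1992), 713--723.

\bibitem[IST16]{IST}
M.~R. Iac\`o, W.~Steiner, and R.~F. Tichy, \emph{Linear recursive odometers
and beta-expansions}, arXiv:1604.07223, 2016.

\bibitem[Rau82]{Rauzy}
G.~Rauzy, \emph{Nombres alg\'ebriques et substitutions}, Bull. Soc. Math.
France \textbf{110} (1982), 147--178.

\bibitem[RV12]{RV}
B.~Rittaud and L.~Vivier, \emph{Circular words and three applications:
factors of the Fibonacci word, $\mathcal F$-adic numbers, and the sequence
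$1,5,16,45,121,320,\ldots$}, Funct. Approx. Comment. Math. \textbf{47}
(2012), 207--231.

\bibitem[Sch15]{Schmidt}
K.~Schmidt, \emph{Representations of toral automorphisms}, arXiv:1508.03154,
2015.

\bibitem[Ver92]{Vershik}
A.~M. Vershik, \emph{Arithmetic isomorphism of hyperbolic toral automorphisms
and sofic shifts}, Funct. Anal. Appl. \textbf{26} (1992), 170--173.

\end{thebibliography}

\end{document}
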